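\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Gravity of a time-dependent massless scalar field and the fate of the pseudo-Schwarzschild horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider all spatially compact, hyperbolically symmetric solutions of the Einstein equations with a massless scalar field, without assuming homogeneity or smallness. In every one of them except the empty pseudo-Schwarzschild universe the area radius goes down to zero, which answers a question of Tegankong and Rendall, and spacetime has no extension with a H\"older continuous metric. By duality, the Schwarzschild solution is the only time-periodic spherical one with a horizon. We also compute the Kasner singularity that replaces the pseudo-Schwarzschild horizon when a weak field of arbitrary shape is switched on. Its inhomogeneity is described by two explicit profiles which do not depend on the amplitude of the field and obey a universal sum rule.
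\end{abstract}

The static gravitational field of a massless scalar has been known since the papers of Fisher \cite{Fisher} and of Janis, Newman and Winicour \cite{JNW}. Gaudin et al \cite{Gaudin} related it and its hyperbolic counterpart to the Kantowski-Sachs universes by a duality transformation. In their explicit families a horizon appears only in the empty space limit, which in the hyperbolic case is the pseudo-Schwarzschild geometry. Here we let the fields depend on both time and space. We show that the pseudo-Schwarzschild universe is still the only one with a horizon (statement A below) and that none of the others can be extended (statement B). We then describe the empty space limit for a field of arbitrary shape (statement C).

We start from the general hyperbolically symmetric metric
\begin{equation}
ds^2=\Omega^2(u,v)\,du\,dv-r^2(u,v)\,d\sigma^2,
\end{equation}
where $d\sigma^2$ has curvature $-1$ and lives on a closed surface. We absorb a factor $\sqrt{4\pi}$ into the scalar field, so that $R_{\mu\nu}=2\partial_\mu\phi\,\partial_\nu\phi$. With $\lambda=\log\Omega^2$ the field equations are
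\begin{align}
&(rr_u)_v=\Omega^2/4,\label{Er}\\
&r_{uu}=\lambda_ur_u-r\phi_u^2,\qquad r_{vv}=\lambda_vr_v-r\phi_v^2,\label{Ray}\\
&(r\phi_u)_v=-r_u\phi_v,\qquad (r\phi_v)_u=-r_v\phi_u,\label{wave}\\
&\lambda_{uv}=-2\phi_u\phi_v+(2r_ur_v-\Omega^2/2)/r^2.\label{El}
\end{align}
Arbitrary smooth data are given on the line $S$: $u+v=0$, and $(u,v)$ is identified with $(u-L,v+L)$. We call their maximal globally hyperbolic development $M$. The letters $c$ and $C$ stand for positive constants which may change from line to line.

At a zero of $r_v$ on $S$ one would have $(\partial_v-\partial_u)r_v=-r\phi_v^2-\Omega^2/4r<0$. A periodic function cannot cross zero in one direction only, so $r_v$ has no zeros on $S$. The same is true of $r_u$, and $r_u=r_v$ at a maximum of $r$ on $S$. We orient time so that both are positive. They remain positive, since $rr_v$ grows with $u$, $r_v/\Omega^2$ grows as $v$ decreases, and similarly for $r_u$. We may therefore introduce
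\begin{equation}
n=\frac{\Omega^2}{4r_ur_v},\qquad D_+=\frac r{r_v}\partial_v,\qquad D_-=\frac r{r_u}\partial_u,\qquad U_\pm=D_\pm\phi .
\end{equation}
Eqs. (\ref{Er})--(\ref{wave}) become
\begin{align}
&D_\pm\log n=1-n+U_\pm^2,\label{Dn}\\
&D_\mp U_\pm=(1-n)U_\pm-U_\mp,\label{DU}\\
&D_-\log r_v=D_+\log r_u=n-1.\label{Dr}
\end{align}

Eqs. (\ref{Er}), (\ref{wave}), (\ref{El}) form a semilinear wave system. Its solution reaches the tip of a characteristic triangle based on $S$ if $\log r$, $\lambda$, $\phi$ and their first derivatives stay bounded. In fact a bound on $\log r$ suffices. In the past of $S$ the quantities $rr_u$, $rr_v$ and $nr_u$ are bounded by their initial values, and this bounds $\Omega^2$. In the future of $S$ we have $D_\mp|U_\pm|\le|U_+|+|U_-|$, which bounds $U_\pm$; then Eqs. (\ref{Dn}) and (\ref{Dr}) bound $n$, $r_u$, $r_v$ and $\Omega^2$. In both cases the linear system (\ref{wave}) then bounds $\phi_u$ and $\phi_v$, and Eq. (\ref{El}) bounds $\lambda$ and its first derivatives.

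Let $t_-=\inf r$. For $t_-<t\le\min_Sr$, the part of the past of $S$ where $r\ge t$ lies in a strip $|u+v|\le C$, because it avoids the past of a point with $r<t$ and of all its translates. In the future of $S$ we have $rr_v\ge c$, so the part where $r\le t$ lies in a strip for every $t$. These sets are closed in the $(u,v)$ plane, since a missing limit point nearest to $S$ would be the tip of a triangle as above. Their boundaries $r=t$ are thus Cauchy surfaces. Restarting from one of them, we see that the level sets $r=t\in(t_-,\infty)$ foliate $M$. The same argument shows that if $t_->0$, the solution exists on the whole half-plane $u+v\le0$. Foliations of this kind were constructed for collisionless matter in \cite{ARR}.

With $t=r$ as time the metric reads
\begin{equation}
ds^2=n\,dt^2-n\beta^2dx^2-t^2d\sigma^2,\label{areal}
\end{equation}
where $x$ is periodic. One has $D_\pm=t\partial_t\pm(t/\beta)\partial_x$ and $r_v=\beta/2v_x$, and Eq. (\ref{Dr}) turns into
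\begin{equation}
t\beta_t=(n-1)\beta.\label{beta}
\end{equation}
If $\phi$ is constant, these equations give, after a change of $x$,
\begin{equation}
\beta=1/n=1-2a_0/t.\label{pS}
\end{equation}
For $a_0\le0$ one has $t_-=0$. For $a_0>0$ we obtain the external part of the pseudo-Schwarzschild manifold of \cite{Gaudin}, compactified in space. We call it the pseudo-Schwarzschild universe. It extends analytically through the horizon $t_-=2a_0$.

Suppose now that $\phi$ is not constant, and define
\begin{equation}
e=\frac{U_+^2+U_-^2}{2},\qquad H(t)=\oint e\beta\,dx,\qquad W(t)=\oint n\beta\,dx .
\end{equation}
Since Eq. (\ref{DU}) is linear in $U_\pm$, the energy $H$ is positive on every slice. From Eqs. (\ref{Dn}), (\ref{DU}) and (\ref{beta}) we get
\begin{equation}
t(n\beta)_t=en\beta,\qquad tH_t=\oint\big[(1-n)e-2U_+U_-\big]\beta\,dx .\label{nb}
\end{equation}
The terms containing $n$ cancel in the sum $H+W$:
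\begin{equation}
-H\le t(H+W)_t\le3H,\qquad tW_t\ge H\min_xn,\qquad tH_t\le3H.\label{HW}
\end{equation}
Moreover, $(t/\beta)(\log n)_x=(U_+^2-U_-^2)/2$, so that on each slice
\begin{equation}
\max_xn\le\exp(H/t)\min_xn.\label{Harnack}
\end{equation}
Assume that $t_->0$, and take for $S$ a slice $t=t_1$. By (\ref{HW}), on $(t_-,t_1]$ the energy $H$ lies between two positive constants. Integrating the middle inequality of (\ref{HW}) and using (\ref{Harnack}), we find
\begin{equation}
\int_{t_-}^{t_1}\max_xn\,dt\le CW(t_1)<\infty.\label{intn}
\end{equation}
Eq. (\ref{Dr}) then gives $r_v\ge c$ on the whole half-plane $u+v\le0$. This is absurd, since $r$ would become negative as $v\to-\infty$. We have proved the following.

\medskip\noindent
{\bf A.} {\it Unless $M$ is a pseudo-Schwarzschild universe, the area radius takes all values in $(0,\infty)$.}
\medskip

The singularity $t=0$ is always crushing, because the mean curvature of the slices is $(3+n+e)/(2t\sqrt n)\ge\sqrt3/t$.

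Tegankong and Rendall \cite{TR}, following Rein \cite{Rein}, proved existence down to $t=0$ for a scalar field together with collisionless matter, provided that $n\le1$ initially. This condition excludes all data near the pseudo-Schwarzschild universe. They posed its removal as an open problem and suggested that existence can fail only in vacuum. Smulevici \cite{Smul} settled the case of collisionless matter without scalar field. The use of two-sided energy bounds in such problems goes back to Isenberg and Weaver \cite{IW}.

The argument above also covers the mixed case. Take any non-vanishing matter which obeys the dominant energy condition and has density $\rho$, radial pressure $p\ge0$ and tangential pressure $p_\perp$. Set $H=8\pi t^2\oint n\beta\rho\,dx$. The Einstein equations and the conservation law give
\[
tW_t=4\pi t^2\oint n^2\beta(\rho+p)\,dx,\qquad t(H+W)_t=4\pi t^2\oint n\beta(\rho+p-4p_\perp)\,dx .
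\]
Hence (\ref{HW}) holds with other numerical factors, (\ref{Harnack}) is unchanged, and (\ref{intn}) follows as before. Since $p\ge0$ implies $(t/n)_t\le1$, the integral (\ref{intn}) is at least $t_-\log[1+(t_1-t)n(t,x)/t]$ for every $(t,x)$. So $n$ is bounded. The proof of Theorem 2.5 of \cite{TR} uses the initial condition only to obtain this bound, and that theorem therefore holds for all non-vacuum data.

Statement A has a spherical counterpart. The replacement $\Omega^2\to-\Omega^2$ turns Eqs. (\ref{Er})--(\ref{El}) into the equations of spherical symmetry. Thus the duality of \cite{Gaudin}, which was carried over to scalar-tensor gravity in \cite{Kam}, is not restricted to functions of one variable. With $t\to r$ and $x\to T$ it maps every solution (\ref{areal}) to the spherical solution
\begin{equation}
ds^2=n\beta^2dT^2-n\,dr^2-r^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2),\qquad \frac1n=1-\frac{2m}r,
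\end{equation}
and conversely. Consider a spherical solution near one tube $r=r_1$, with $2m<r$ and with $n$, $\beta$, $d\phi$ periodic in $T$. By statement A, {\it if $\phi$ is not constant, the solution continues periodically to all $0<r<\infty$, with $2m<r$ everywhere}. The absence of a horizon, found in \cite{Gaudin} for static fields, holds for all periodic ones. Time-periodic black holes were studied for more general matter by Dafermos \cite{Daf}, who starts from a regular horizon. Here nothing is assumed about a horizon or about infinity.

We return to the hyperbolic case, and suppose that $n<1$ on a spacelike circle $\Gamma$. Since $D_\pm(t/n-t)=-tU_\pm^2/n\le0$, in the past of $\Gamma$ we have $n\le Ct$. Eq. (\ref{DU}) gives
\[
D_\mp(U_\pm^2/t)\ge-(2nU_\pm^2+U_\mp^2)/t .
\]
We integrate these inequalities along the rays up to $\Gamma$ and apply Gronwall's lemma to $(\max_xU_+^2+\max_xU_-^2)/t$. The result, in the past of $\Gamma$, is
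\begin{equation}
U_+^2+U_-^2\le2\,\frac{\max_\Gamma t}{\min_\Gamma t}\,\exp\Big(2\int\max_xn\,\frac{dt}t\Big)\max_\Gamma(U_+^2+U_-^2),\label{Ubound}
\end{equation}
where $n$ is taken in the past of $\Gamma$ only. This is the regime studied in \cite{TR}. By Theorem 3.5 of that paper and its proof, $U_+$ and $U_-$ tend uniformly to the same continuous function $A(x)$ as $t\to0$, and the Kasner exponents tend to
\begin{equation}
\frac{A^2-1}{A^2+3},\qquad\frac2{A^2+3},\qquad\frac2{A^2+3}.\label{Kasner}
\end{equation}

Every non-empty universe whose data are close enough to pseudo-Schwarzschild data enters this regime. To see this, set $2a_0=1$ and $\ell=\oint\beta\,dx$. For the solution (\ref{pS}) with $x$ of period $L$ one has $H=0$, $W=L$ and $\ell=L(1-1/t)$. Given $\zeta>0$, by continuous dependence on the data every nearby solution has a slice $t_1\in(1,2)$ with $\ell\le\zeta$ and $L/2\le H+W\le2L$. By statement A it continues down to $t=1/2$. Since $(t\ell)_t=W$ and $W$ is increasing, $W\le8\zeta$ for $t\le3/4$. For small $\zeta$, (\ref{HW}) then gives $c\le H\le C$ on $[1/2,3/4]$, with constants depending only on $L$. By (\ref{Harnack}), $n$ is comparable there to its mean $W/\ell$, and
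\[
t(\ell/W)_t\le1-cH/W\le-c/\zeta .
\]
Hence $n\le C\zeta<1$ at $t=1/2$.

We can now discuss extensions. By an extension we mean an isometric embedding of $M$ as a proper subset of a connected four-dimensional Lorentzian manifold. No symmetry and no field equations are imposed on it.

\medskip\noindent
{\bf B.} {\it Unless $M$ is a pseudo-Schwarzschild universe, it has no extension with a locally H\"older continuous metric, whatever the exponent. If, in addition, $U_\pm$ are bounded as $t\to0$, it has no extension with a continuous metric. This applies to all non-empty universes near the pseudo-Schwarzschild one.}
\medskip

This is strong cosmic censorship without any genericity condition. For collisionless matter and $C^2$ extensions it was proved by Dafermos and Rendall \cite{DR}. Continuous extensions were first excluded by Sbierski \cite{Sb1} for the Schwarzschild metric; warped products related to it are treated in \cite{Mosani,Gunara}. We shall use Lorentzian volume comparison (see e.g. \cite{TG}). Comparing volumes with distances as a test of extendibility was proposed by Le \cite{Le}.

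Along a timelike geodesic with angular momentum $J$ one has $\Omega^2\dot u\dot v=Z\equiv1+J^2/r^2$. The geodesic equations together with Eqs. (\ref{Er}) and (\ref{Ray}) give
\begin{equation}
\ddot r=\Big(1-\frac1n\Big)\frac Z{2r}-\frac{J^2}{nr^3}-r(\phi_u^2\dot u^2+\phi_v^2\dot v^2),\qquad\dot r^2\ge\frac Zn .
\end{equation}
In particular $\ddot r\le Z/2r$, so $r$ cannot become infinite in finite proper time, and timelike geodesics are complete to the future. If $U_\pm^2\le U_0^2$, we also have $r\ddot r\ge-(3/2+U_0^2)\dot r^2$. In this case $r^q$, with $q=5/2+U_0^2$, is convex along timelike geodesics.

We need the following fact from \cite{GLS} and \cite[Proposition 2.2, Theorem 3.2]{Sb2}. Let a globally hyperbolic spacetime $M$ be future timelike geodesically complete and have a continuous extension. Then the extension contains a chart $(y^0,\vec y)$, in which the metric is close to the Minkowski one, and an achronal Lipschitz graph $y^0=b(\vec y)$. The graph lies in the past boundary of $M$, and the region above it lies in $M$.

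Fix $\vec y$, and let $P_k$ be the value of $r^2$ at the point $(b(\vec y)+4^{-k},\vec y)$. The vertical line is past-inextendible in $M$, so $P_k$ decreases to zero by statement A. We shall show that under either hypothesis of statement B
\begin{equation}
P_k=O(3^{-k}).\label{claim}
\end{equation}
This leads to a contradiction. Indeed, $P_k\le C3^{-k}$ then holds with the same $C$ on a set of $\vec y$ of positive measure, so the region $r^2\le C3^{-k}$ has volume at least $c\,4^{-k}$. But the volume element is $n\beta t^2$, and $n\beta$ increases with $t$ by (\ref{nb}). The same region therefore has volume $O(3^{-3k/2})$, while $3^{3/2}>4$.

To prove (\ref{claim}), choose affine coordinates centred at $(b(\vec y),\vec y)$, in which the metric at the origin is the Minkowski one and the vertical line is the time axis. Rescale the coordinates and the metric so that the point at height $4^{-k}h$ becomes $z_h=(h,\vec0)$. On a fixed ball the metric $g$ now differs from the Minkowski metric by at most $\delta=\delta_k$. Here $\delta_k\to0$, and in the H\"older case $\delta_k$ decays geometrically.

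Let $\eta_+=(1+C\delta)(dy^0)^2-d\vec y^{\,2}$ be a flat metric with $g\le\eta_+$ on all $g$-causal vectors. For large $k$ the open $\eta_+$-diamond $\mathcal O$ between $z_{1/256}$ and $z_5$ lies in the chronological future of the origin, hence in $M$. The spacetime $(\mathcal O,g)$ is globally hyperbolic. Put $o=z_{1/128}$, and let $B$ be the closed ball of radius $\delta^{1/4}$ about $z_3$.

Let $w(\tau)$, $0\le\tau\le\tau_1$, be a longest geodesic in $\mathcal O$ from $o$ to a point $z\in B$, parametrized by proper time. It is at least as long as the straight segment, so $\tau_1$ falls short of the $\eta_+$-distance from $o$ to $z$ by at most $C\delta$. The lengths of its two parts before and after $w(\tau)$ do not exceed the corresponding $\eta_+$-distances. The reverse triangle inequality for $o$, $w(\tau)$, $z$ is thus saturated up to $C\delta$, and this gives
\begin{equation}
w(\tau)=o+\frac\tau{\tau_1}(z-o)+O(\delta^{1/2}).\label{straight}
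\end{equation}

Let $\mathcal V$ be the set of initial vectors $X=\tau_1\dot w(0)$ of all these geodesics, let $\mathcal J$ be the Jacobian of $\exp_o$, and put $\kappa=1/512$. The exponential map sends $\mathcal V$ onto $B$. It is injective on $\kappa\mathcal V$, because longest geodesics from $o$ cannot meet before their ends. By (\ref{straight}) it sends $\kappa\mathcal V$ into a ball of radius $\kappa\delta^{1/4}+C\delta^{1/2}$. Therefore
\[
\int_{\mathcal V}\mathcal J(\kappa X)\,dX\le(1+C\delta^{1/4})\,{\rm Vol}\,B\le(1+C\delta^{1/4})\int_{\mathcal V}\mathcal J(X)\,dX .
\]
So one of the geodesics has $J\ne0$, $\mathcal J(X)>0$ and $\mathcal J(\kappa X)\le(1+C\delta^{1/4})\mathcal J(X)$. We fix it from now on. It has no conjugate points.

Write the expansion tensor of the congruence issuing from $o$ as $\tau^{-1}+K$, with $K$ a symmetric $3\times3$ matrix. Then ${\rm tr}\,K$ is the logarithmic derivative of $\mathcal J$ along $w$, and the Raychaudhuri equation reads
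\[
\frac d{d\tau}(\tau^2\,{\rm tr}\,K)=-\tau^2({\rm tr}\,K^2+2\dot\phi^2).
\]
Integrating twice, we obtain
\begin{equation}
\frac12\int_{\kappa\tau_1}^{\tau_1/2}\tau\,{\rm tr}\,K^2\,d\tau\le\log\frac{\mathcal J(\kappa X)}{\mathcal J(X)}\le C\delta^{1/4}.\label{defect}
\end{equation}

Lift the geodesic to the universal cover, and consider the rotations of the hyperbolic plane about its starting point. They generate a Jacobi field which is orthogonal to $w$ and vanishes at $o$. Its length is $Y=r\sinh\chi$, where $\chi$ is the hyperbolic distance covered, $\dot\chi=J/r^2$. We have $|\frac d{d\tau}\log(Y/\tau)|\le({\rm tr}\,K^2)^{1/2}$. By (\ref{defect}), on $[\kappa\tau_1,\tau_1/2]$ the length $Y$ is a constant multiple of $\tau$, up to a factor $1+O(\delta^{1/8})$. On the other hand,
\[
r^2=Y^2(\coth\chi-1)(\coth\chi+1),\qquad\frac d{d\tau}\coth\chi=-\frac J{Y^2}.
\]
Integrate the second equation backwards from $\tau_1/2$. Each bracket is then a sum of two positive terms, a constant and a multiple of $1/\tau-2/\tau_1$, up to a factor $1+O(\delta^{1/8})$. Thus, up to such a factor, {\it $r^2$ is a quadratic polynomial in $\tau$} on $[\kappa\tau_1,\tau_1/2]$.

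On this interval $r^2\le P_{k-1}$, so the polynomial and its derivative are $O(P_{k-1})$. By (\ref{straight}), for $1/64\le h\le1$ the point $z_h$ lies chronologically between the points $w(h-1/128\pm C\delta^{1/4})$. Since $r$ is a time function, $P_k,\dots,P_{k+3}$ are the values of a quadratic polynomial at $h=1,\frac14,\frac1{16},\frac1{64}$, with errors $O(\delta_k^{1/8}P_{k-1})$. For the differences $d_k=P_k-P_{k+1}\ge0$ this means
\[
d_{k+2}=\tfrac5{16}d_{k+1}-\tfrac1{64}d_k+O(\delta_k^{1/8}P_{k-1}).
\]
Dropping the negative term and summing, we get
\begin{equation}
P_{k+2}\le\frac5{16}P_{k+1}+C\sum_{j\ge k}\delta_j^{1/8}P_{j-1}.\label{rec}
\end{equation}

In the H\"older case the last sum is $o(P_{k-1})$, because $\sum\delta_j^{1/8}$ converges. If $U_\pm$ are bounded, we use the convexity of $r^q$ instead. Take two points of $w$ just in the past of $z_{1/16}$ and of $z_1$. The point one quarter of the way from the first to the second lies in the future of $z_{1/4}$. Hence $R_k=P_k^{q/2}$ obeys $R_{k+1}\le\frac34R_{k+2}+\frac14R_k$, and summation gives $3R_{k+1}\le R_k$. The sum in (\ref{rec}) is again $o(P_{k-1})$. As $5/16<1/3$, induction yields (\ref{claim}) in both cases, and statement B is proved.

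We now turn to the empty space limit. For the Kantowski-Sachs universes of \cite{Gaudin}, labelled there by $\gamma$, one has $A^2=(1+\gamma)/(1-\gamma)$, and $A$ diverges in the pseudo-Schwarzschild limit $\gamma\to1$. A similar collapse occurs for homogeneous fields inside charged black holes \cite{HHKS,VdM,GLL}. We shall treat a field of arbitrary shape.

Set again $2a_0=1$. On a slice $t=t_1>1$ prescribe
\[
\phi=\epsilon\psi_0(x),\quad\phi_t=\epsilon\psi_1(x),\quad\beta=1-\frac1{t_1},\quad n=\frac1\beta\exp\Big(2\epsilon^2t_1\int_0^x\psi_0'\psi_1\,dx\Big).
\]
Here $\psi_0$ and $\psi_1$ are smooth and of period $L$, and $\psi_0'$, $\psi_1$ do not both vanish identically. The constraint equation requires $\oint\psi_0'\psi_1\,dx=0$ and nothing else. We take $u=-x$, $v=x$ on this slice. For $\epsilon=0$ the horizon is at $u+v=-\infty$, and
\[
\Omega^2=2r_u=2r_v=1-1/r=O(e^{(u+v)/2}),\qquad\lambda_u=\lambda_v=1/2r^2 .
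\]

Let $\psi$ solve the linear wave equation on this background, with data $\psi_0$, $\psi_1$, and let $Q=\oint t^2\beta\psi_t\,dx$ be its conserved charge. The coupling coefficients in Eq. (\ref{wave}) decay exponentially. So $\psi_u$ and $\psi_v$ have continuous periodic limits $f_-(u)$ and $f_+(v)$ on the horizon, which do not both vanish identically. The integral $\oint r^2(\psi_v^2-\psi_u^2)\,dx$ is conserved, and it is zero by the constraint. Since $\psi$ is periodic, we obtain
\[
\int_0^Lf_+^2=\int_0^Lf_-^2\equiv E>0,\qquad\int_0^Lf_+=\int_0^Lf_-=\frac Q2 .
\]
Define
\begin{equation}
p_\pm(v)=\int_0^\infty e^{-y/2}f_\pm^2(v+y)\,dy,\qquad\alpha_\pm(v)=\frac1{2E}\int_0^vp_\pm .
\end{equation}
Then $p_\pm'=p_\pm/2-f_\pm^2$ and $\alpha_\pm(v+L)=\alpha_\pm(v)+1$. The relations
\begin{equation}
F_\pm(\alpha_\pm(v))=2\sqrt E\,\frac{f_\pm(v)}{p_\pm(v)},\qquad A_\pm(\theta)=\frac1\pi\int_0^\infty\frac{F_\pm(\theta+y)-\bar F_\pm}{\sqrt y}\,dy\label{profiles}
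\end{equation}
define functions of period one; a bar over $F_\pm$ or $A$ denotes the mean value. They do not involve $\epsilon$.

\medskip\noindent
{\bf C.} {\it For small $\epsilon>0$ the horizon is replaced by a spacelike singularity with Kasner exponents (\ref{Kasner}). Parametrize it by $\theta\in\mathbb R/\mathbb Z$, with $d\theta$ proportional to $\lim_{t\to0}t\beta\,dx$. For a suitable origin of $\theta$ and a suitable phase $\theta_\epsilon$, uniformly in $\theta$ as $\epsilon\to0$,}
\begin{equation}
A(\theta)=\bar A+A_+(\theta_\epsilon+\theta)+A_-(\theta_\epsilon-\theta)+o(1),\qquad\bar A=\frac Q{4E\epsilon}\,(1+o(1)).\label{main}
\end{equation}

We first follow the solution through the would-be horizon, down to the circle $\Gamma$: $u+v=-T$, where $T=\epsilon^{-1/2}$. Fix a large $T_0$ and put $\zeta=e^{-T_0/2}$. On the strip $-T_0\le u+v\le0$ the metric and $\phi/\epsilon$ converge smoothly to the background and to $\psi$. For small $\epsilon$, on the line $u+v=-T_0$ the quantities $r_u$, $r_v$, $\Omega^2$ and
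\begin{equation}
r-1,\quad\lambda_u-\tfrac12,\quad\lambda_v-\tfrac12,\quad\phi_u/\epsilon-f_-,\quad\phi_v/\epsilon-f_+\label{small}
\end{equation}
are therefore $O(\zeta)$, with constants independent of $T_0$.

Suppose that on a strip $-T'\le u+v\le-T_0$, with $T'\le T$, all the quantities (\ref{small}) are at most $1/4$ in modulus. Then $\lambda_u,\lambda_v\ge1/4$, and Eq. (\ref{Ray}), integrated towards the past, gives
\[
\Omega^2\le C\zeta e^{(u+v+T_0)/4},\qquad r_u+r_v\le C\zeta e^{(u+v+T_0)/4}+C\epsilon^2 .
\]
Now integrate $r_v$ and Eqs. (\ref{wave}), (\ref{El}) across the strip. Since $\epsilon^2T\to0$, the quantities (\ref{small}) turn out to be $O(\zeta)+o(1)$. The assumption is thus improved, and by continuity it holds down to $\Gamma$. We integrate Eq. (\ref{Ray}) once more, and use that $e^{-T/4}=o(\epsilon^2)$ and that $\zeta$ is arbitrary. On $\Gamma$ we find
\begin{equation}
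r=1+o(1),\qquad\phi_v=\epsilon\,(f_+(v)+o(1)),\qquad r_v=\epsilon^2(p_+(v)+o(1)),\label{onG}
\end{equation}
and the same for $\phi_u$, $r_u$ with $f_-(u)$, $p_-(u)$.

It follows that on $\Gamma$ one has $|U_\pm|\le C/\epsilon$ and $n\le C\nu$, where $\nu=\epsilon^{-4}e^{-T/4}$ is smaller than any power of $\epsilon$. We are in the regime (\ref{Ubound}), and in the whole past of $\Gamma$
\begin{equation}
n\le C\nu t,\qquad|U_\pm|\le C/\epsilon.\label{past}
\end{equation}

Put $\xi=r^2$. By Eq. (\ref{Dr}), $D_+\log\xi_u=D_-\log\xi_v=n$. So along the rays $\xi_u$ and $\xi_v$ tend to positive continuous limits $\xi_u^0(u)$ and $\xi_v^0(v)$, from which they differ by factors $1+O(\nu t)$. We pass to the null coordinates defined by $d\bar u=\xi_u^0du$ and $d\bar v=\xi_v^0dv$. The level curves of $\xi$ then have slope $-1+O(\nu t)$. The singularity is thus a spacelike straight line, which we place at $s\equiv\bar u+\bar v=0$, and
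\begin{equation}
\xi_{\bar u},\ \xi_{\bar v},\ \xi/s=1+O(\nu t).\label{xi}
\end{equation}
By (\ref{onG}) the common period of $\bar u$ and $\bar v$ is $\ell_*=4E\epsilon^2(1+o(1))$. On a slice $t\beta\,dx=\xi_{\bar v}\,d\bar v$, so we may take $\theta=\bar v/\ell_*$ on the singularity. The conserved charge $\oint t^2\beta\phi_t\,dx=\epsilon Q$, evaluated at $t\to0$, equals $\ell_*\bar A$. This is the second formula in (\ref{main}).

Now move the origin of $(\bar u,\bar v)$ to the singular point $\theta$. In its future cone $\bar u,\bar v>0$ consider the form
\[
\omega=\sqrt{\bar u/\bar v}\;\phi_{\bar v}\,d\bar v-\sqrt{\bar v/\bar u}\;\phi_{\bar u}\,d\bar u .
\]
Abel kernels of this kind are familiar from colliding plane waves \cite{Szek,Yurt}, where $\xi=s$ exactly. Eq. (\ref{wave}) reads $2\xi\phi_{\bar u\bar v}+\xi_{\bar u}\phi_{\bar v}+\xi_{\bar v}\phi_{\bar u}=0$, whence
\[
d\omega=\frac{(1-s\xi_{\bar u}/\xi)\,\phi_{\bar v}+(1-s\xi_{\bar v}/\xi)\,\phi_{\bar u}}{2\sqrt{\bar u\bar v}}\;d\bar u\wedge d\bar v .
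\]
By (\ref{past}) and (\ref{xi}) the coefficient is $O\big(\nu\epsilon^{-1}(\bar u\bar vs)^{-1/2}\big)$, and its integral over the cone below $\Gamma$ is $O(\nu/\epsilon)$. The sides of the cone do not contribute to the integral of $\omega$. On a section $s={\rm const}\to0$ both $2s\phi_{\bar u}$ and $2s\phi_{\bar v}$ tend to $A(\theta)$, so the integral of $\omega$ over it tends to $\pi A(\theta)/2$. By Stokes' theorem,
\begin{equation}
A(\theta)=\frac2\pi\int_{\Gamma\cap\{\bar u,\bar v>0\}}\omega+o(1),\label{flux}
\end{equation}
where $\Gamma$ is oriented by increasing $\bar v$.

It remains to evaluate this integral. On $\Gamma$ the periodic function $s$ differs by $O(\epsilon^2)$ from its maximum $s_0=1+o(1)$. In the first term of $\omega$ we replace $\bar u$ by $s_0-\bar v$ and integrate over $0<\bar v<s_0$. This changes $\sqrt{\bar u}$ (set to zero outside the cone) by at most $C\epsilon^2(s_0-\bar v)^{-1/2}$, and the integral by $O(\epsilon)$. Put $\bar v=\ell_*y$. By (\ref{onG}), $dy/dv=\alpha_+'(v)+o(1)$, and therefore
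\[
\phi_{\bar v}\,d\bar v=\epsilon\sqrt E\,F_\epsilon(\theta_++\theta+y)\,dy .
\]
Here $F_\epsilon$ has period one and tends uniformly to $F_+$, and neither $F_\epsilon$ nor the constant $\theta_+$ depends on $\theta$. With $\Lambda=s_0/\ell_*\to\infty$, the first term becomes
\[
\epsilon\sqrt{\frac{Es_0}{\ell_*}}\int_0^\Lambda\sqrt{\frac{1-y/\Lambda}y}\;F_\epsilon(\theta_++\theta+y)\,dy .
\]
The prefactor tends to $1/2$. The mean value of $F_\epsilon$ contributes a constant independent of $\theta$. The rest of $F_\epsilon$ has a bounded primitive, and the kernel is decreasing, so the range $y>y_0$ contributes $O(y_0^{-1/2})$ uniformly in $\epsilon$ and $\theta$. On $[0,y_0]$ we can pass to the limit. The first term thus contributes to (\ref{flux}) a constant plus $A_+(\theta_++\theta)+o(1)$.

In the same way the second term contributes a constant plus $A_-(\theta_--\theta)+o(1)$. A shift of the origin of $\theta$ makes $\theta_+=\theta_-\equiv\theta_\epsilon$. Since $A_\pm$ have zero mean, the constants add up to $\bar A+o(1)$. This proves statement C.

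The size of the two profiles can be found exactly. The equation for $p_\pm$ gives $f_\pm^2/p_\pm=1/2-(\log p_\pm)'$. Consequently
\[
\int_0^1F_\pm^2\,d\theta=2\int_0^L\frac{f_\pm^2}{p_\pm}\,dv=L,\qquad\bar F_\pm=\frac Q{2\sqrt E}.
\]
The integral in (\ref{profiles}) multiplies the $k$-th Fourier coefficient by a factor of modulus $1/(\pi\sqrt{2|k|})$. The Fourier coefficients of $A_\pm$ therefore obey
\begin{equation}
\sum_k|k|\,|\hat A_{\pm,k}|^2=\frac1{2\pi^2}\Big(L-\frac{Q^2}{4E}\Big).\label{sum}
\end{equation}
The right-hand side vanishes only if $f_\pm$ are constant. This is the homogeneous case, in which just the divergent term $\bar A$ survives. For a field without charge $\bar A=0$, and the function $A$ stays bounded as $\epsilon\to0$. Restoring $a_0$, the sum (\ref{sum}) is then $L/(4\pi^2a_0)$. It is fixed by the length of the circle and by the surface gravity of the horizon which has disappeared, and depends neither on the amplitude nor on the shape of the perturbation.

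Let us finally point out what is left open. When $n\ge1$ persists down to $t=0$ along some curves, we have not described the singularity. Statement B excludes H\"older continuous extensions in that case too, but it excludes merely continuous ones only if $U_\pm$ stay bounded.

\begin{thebibliography}{99}
\bibitem{Fisher} Fisher I Z 1948 {\it Zh. Eksp. Teor. Fiz.} {\bf 18} 636
\bibitem{JNW} Janis A I, Newman E T and Winicour J 1968 {\it Phys. Rev. Lett.} {\bf 20} 878
\bibitem{Gaudin} Gaudin M, Gorini V, Kamenshchik A, Moschella U and Pasquier V 2005 {\it Preprint} gr-qc/0512122
\bibitem{ARR} Andr\'easson H, Rein G and Rendall A D 2003 {\it Math. Proc. Camb. Phil. Soc.} {\bf 134} 529
\bibitem{TR} Tegankong D and Rendall A D 2006 {\it Math. Proc. Camb. Phil. Soc.} {\bf 141} 547 (gr-qc/0506131)
\bibitem{Rein} Rein G 1996 {\it Math. Proc. Camb. Phil. Soc.} {\bf 119} 739
\bibitem{Smul} Smulevici J 2011 {\it Anal. PDE} {\bf 4} 191 (arXiv:0904.0806)
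\bibitem{IW} Isenberg J and Weaver M 2003 {\it Class. Quantum Grav.} {\bf 20} 3783
\bibitem{Kam} Kamenshchik A Yu {\it et al} 2018 {\it Preprint} arXiv:1811.08213
\bibitem{Daf} Dafermos M 2003 {\it Commun. Math. Phys.} {\bf 238} 411 (gr-qc/0210025)
\bibitem{DR} Dafermos M and Rendall A D 2016 {\it Commun. Pure Appl. Math.} {\bf 69} 815
\bibitem{Sb1} Sbierski J 2018 {\it J. Diff. Geom.} {\bf 108} 319
\bibitem{Mosani} Mosani K 2026 {\it Preprint} arXiv:2606.25755
\bibitem{Gunara} Gunara B E 2026 {\it Preprint} arXiv:2607.14741
\bibitem{TG} Treude J-H and Grant J D E 2013 {\it Ann. Glob. Anal. Geom.} {\bf 43} 233
\bibitem{Le} Le P 2025 Volume-distance-ratio asymptote and spacetime inextendibility {\it Preprint}
\bibitem{GLS} Galloway G J, Ling E and Sbierski J 2018 {\it Commun. Math. Phys.} {\bf 359} 937
\bibitem{Sb2} Sbierski J 2018 {\it J. Phys.: Conf. Ser.} {\bf 968} 012012 (arXiv:1711.11380)
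\bibitem{HHKS} Hartnoll S A, Horowitz G T, Kruthoff J and Santos J E 2020 {\it J. High Energy Phys.} JHEP10(2020)102
\bibitem{VdM} Van de Moortel M 2021 {\it Preprint} arXiv:2109.10932
\bibitem{GLL} Gao L-L, Liu Y and Lyu H-D 2026 {\it Preprint} arXiv:2609.24227
\bibitem{Szek} Szekeres P 1972 {\it J. Math. Phys.} {\bf 13} 286
\bibitem{Yurt} Yurtsever U 1988 {\it Phys. Rev.} D {\bf 38} 1706
\end{thebibliography}
\end{document}
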